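\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\th#1{\vspace{3mm}\noindent{\bf #1}\quad}
\def\proof{\vspace{1mm}\noindent{\it Proof}\quad}
\def\qed{\hfill$\Box$}
\def\T{\mathbb{T}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\dv{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Preventing shock formation in compressible Euler equations by additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}

In this paper we show that additive noise can prevent shock formation in the compressible Euler equations on $\T^d$, $d\ge2$. Given an arbitrarily large ball of initial data in $H^s$, $s>d/2+1$, away from vacuum, we construct a smooth, divergence free Gaussian force such that, with probability as close to one as we wish, every solution starting in the ball is classical for all time. The force does not depend on the solution and acts on a fixed finite set of Fourier modes. Its fast oscillations produce in the limit a term which is linear in the velocity. We use this term to reflect the velocity repeatedly, which undoes the steepening of waves. The result extends to ideal magnetohydrodynamics. It can fail in dimension one, and no smooth force works for all initial data.

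\vspace{1mm}
\noindent{\footnotesize{\bf Mathematics Subject Classification}: 60H50, 35Q31, 35L67, 93C20}

\vspace{1mm}
\noindent{\footnotesize{\bf Keywords}: compressible Euler equations, regularization by noise, additive noise, shock formation, Lie brackets, averaging}

\section{Introduction}

In this paper we ask whether a random body force can keep a compressible inviscid fluid free of shocks. The density $\rho>0$, the specific entropy $S$ and the velocity $u$ of such a fluid evolve by
\begin{equation}
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad \partial_tS+u\cdot\nabla S=0,\\
&\partial_tu+u\cdot\nabla u+\rho^{-1}\nabla P(\rho,S)=f.
\end{aligned}
\end{equation}
Here $x\in\T^d=(\R/2\pi\Z)^d$, the pressure law $P$ is smooth with $\partial_\rho P>0$, and $f$ is the external force per unit mass. We call the noise additive when $f$ is a random field, chosen in advance, which does not depend on the solution.

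For $f=0$ smooth solutions break down in finite time, even for small data (see [Lax64], [Sid85], [Chr07], [KWYY26]), and shock formation is stable under perturbation of the data (see [BSV23], [LS24]). Friction gives global solutions for small data [STW03], a suitable expansion gives global solutions in the whole space [Gra98], and fast rotation delays the breakdown in dimension two [CT08].

For the system driven by a Wiener process, weak solutions in dimension one were constructed in [BV19], local strong solutions in [Kim11], [BM19], and infinitely many weak solutions in [BFH20]. Global strong solutions are not expected in general (see [BM19]). Those obtained in [Kim11] require small data and a multiplicative noise.

Regularization by noise is better understood for incompressible fluids (see [Fla11] for the general problem). Blow-up is suppressed by linear multiplicative noise [GV14], by superlinear noise [BMX23] and by transport noise [FL21], [Agr26]. The last two papers obtain global solutions of the 3D Navier-Stokes equations with high probability, with one noise for a whole ball of data. In all these results the noise term depends on the solution, and in the case of transport noise the proofs rely on viscosity. On the other hand, (1.1) is controllable by a finite dimensional force [Ner11], but this force is chosen after the initial datum. To our knowledge it has been open whether one force, random or not, can keep all solutions of (1.1) from a given ball smooth forever, even if the ball is small. We answer this question positively in every dimension $d\ge2$.

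Our starting point is reversibility. If the velocity is reversed, a smooth solution of the unforced system retraces its history, and a wave which has steepened flattens again. More generally, we will see that the evolution averages to zero if we cycle quickly through the maps $u\mapsto Ru$, where $R$ is diagonal with entries $\pm1$ and $\det R=1$. This is the principle of the spin echo [Hah50] and of dynamical decoupling [VKL99].

The first difficulty is that an additive force adds a given field to the velocity, whereas we need to multiply an unknown velocity by a matrix. We use the force to create a very fast shear flow $w$ for a very short time. The rest of the velocity then feels the linear term $-(w\cdot\nabla u+u\cdot\nabla w)$. Commutators of four such terms no longer transport anything, and act on $u$ by constant matrices. Generating new directions by brackets is the method of Lie extensions, used for fluids in [AS05] and for ensembles in [AS20]. Closest to our use of it are [BP24] and [KPS25]. The latter paper treats Newtonian particles under potential forces. Such forces only produce symplectic maps of the phase space, and a reflection of the velocity is not symplectic.

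The second difficulty is that the amplitudes of a Gaussian force cannot be prescribed, and that no dissipation is available to absorb errors. A commutator with a Gaussian amplitude depends to leading order on the square of this amplitude, so the law of large numbers removes the randomness. The remaining errors are small only in a weaker Sobolev norm. We therefore give up a summable amount of regularity on successive time intervals, and recover it at the end from the continuation criterion.

\vspace{3mm}
\noindent\textbf{Framework and main result}

We work with a class of systems containing (1.1). The unknown is $U=(q,u)$ with $q=(y,B)$, where $y$ takes values in an open set $\mathcal O\subset\R^l$ and $B,u$ take values in $\R^d$. The equations are
\begin{equation}
\begin{aligned}
&\partial_ty+u\cdot\nabla y+c(y)\dv u=0,\\
&\partial_tB+u\cdot\nabla B-B\cdot\nabla u+B\dv u=0,\\
&\partial_tu+u\cdot\nabla u+\sum_{j=1}^dD_j(q)\partial_jq=f,
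\end{aligned}
\end{equation}
with smooth $c$ and $D_j$. The field $B$ and its equation may be absent. We write (1.2) as
$$\partial_tU=F(U)+(0,f),\qquad F(U)=-\sum_{j=1}^dA_j(U)\partial_jU.$$
We assume that there is a smooth symmetric positive definite matrix
\begin{equation}
A_0(q)=\operatorname{diag}(\Sigma(q),a(q)I)
\end{equation}
such that all $A_0A_j$ are symmetric. Here the block $\Sigma$ acts on $q$, and the scalar $a$ acts on $u$.

\th{Example 1.1} i) \emph{Compressible Euler equations.} There is no $B$. We take $y=(\rho,S)$, $\mathcal O=(0,\infty)\times\R$, $c=(\rho,0)$ and $\sum_jD_j\partial_jq=\rho^{-1}\nabla P$. Put $a=\rho$ and
$$\Sigma=\frac{\nabla_yP\otimes\nabla_yP}{\rho\,\partial_\rho P}+\operatorname{diag}(0,1).$$
Then $\Sigma c=\nabla_yP$, which is the required symmetry.

ii) \emph{Ideal magnetohydrodynamics.} We keep $y$, $c$ and $a$, take
$$\sum_jD_j\partial_jq=\rho^{-1}\big(\nabla P+\tfrac12\nabla|B|^2-B\cdot\nabla B\big),$$
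and extend $\Sigma$ by the identity on $B$. The constraint $\dv B=0$ is propagated by (1.2).

\vspace{3mm}
For $i<j$ let $J=e_je_i^T-e_ie_j^T$. Let $\mathcal W$ be the finite set of all vector fields
$$Jk\cos(k\cdot x),\quad Jk\sin(k\cdot x),\qquad i<j,\quad k\in\Z e_i+\Z e_j,\quad1\le|k|^2\le2,$$
and let $\mathcal E$ be its linear span. For $M>0$ and a compact set $K\subset\mathcal O$ define
$$\mathcal D(s,M,K)=\{U_0=(y_0,B_0,u_0):\ \|U_0\|_{H^s}\le M,\ y_0(\T^d)\subset K\}.$$

\th{Remark 1.2} Every $w\in\mathcal W$ is a shear flow: $\dv w=0$ and $w\cdot\nabla w=0$. The space $\mathcal E$ depends only on $d$.

\vspace{3mm}
We can now state our main result.

\th{Theorem 1.3} Let $d\ge2$, $s>d/2+1$, $M>0$, $\varepsilon\in(0,1)$, and let $K\subset\mathcal O$ be compact. There exist a centered Gaussian process $\Theta$ with paths in $C^\infty([0,\infty);\mathcal E)$ and an event of probability at least $1-\varepsilon$ on which the following holds for $f=\partial_t^2\Theta$.

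i) For every $U_0\in\mathcal D(s,M,K)$, the system (1.2) has a unique global solution $U\in C([0,\infty);H^s)$ with $U(0)=U_0$. It is $C^\infty$ if $U_0$ is $C^\infty$.

ii) Each of these solutions satisfies $\|U(n)-U_0\|_{C^1}\le\varepsilon$ for all $n\in\mathbb N$.

iii) $\sup_{t\ge0}\|\Theta(t)\|_{C^1}\le\varepsilon$.

\th{Remark 1.4} i) The event does not depend on $U_0$. Any of its sample paths is thus a deterministic smooth force which prevents blow-up for the whole ball.

ii) The restrictions of $f$ to the intervals $[n,n+1]$ are independent. The noise is neither white in time nor stationary, and we make no claim about Wiener noise. By iii) it is small after two integrations in time. The force itself and the velocity are large on short time intervals, and we prove no bound on them which is uniform in time.

\vspace{3mm}
Neither the assumption $d\ge2$ nor the bound on the data can be removed.

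\th{Proposition 1.5} Let $f$ be any smooth force in (1.1).

i) Let $d=1$, $P=\rho^3/3$ and $\delta>0$. At least one of the data $(\rho_0,u_0)=(1,0)$ and $(1,-\delta\sin(x-b))$, $b\in\T$, has no classical solution on $[0,1/\delta]$.

ii) Let $d\ge1$ and $P\ge0$. There is a smooth datum with $\rho_0=1$ and $S_0=0$ which has no global classical solution.

\vspace{3mm}
\noindent\textbf{Structure of the paper} Section 2 collects the facts on hyperbolic systems that we need. In Section 3 we first estimate a rescaled equation. We then construct solutions whose velocity is reflected at discrete times, replace the reflections by the action of a force, and prove Theorem 1.3 and Proposition 1.5. The approximation of reflections by Gaussian products of shears is used there and proved in Section 4.

\section{Sobolev spaces and symmetrizable systems}

We write $\Lambda=(1-\Delta)^{1/2}$ and $\|V\|_s=\|\Lambda^sV\|_{L^2}$. The matrix $\nabla w$ has entries $\partial_jw^i$, so that $v\cdot\nabla w=(\nabla w)v$. We will use freely that $H^\sigma\subset C^1$ for $\sigma>d/2+1$, and that
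$$\|V\|_\sigma\le\|V\|_0^{1-\sigma/s}\|V\|_s^{\sigma/s},\qquad0\le\sigma\le s.$$

For a fixed $s>d/2+1$ we write $V_n\rightsquigarrow V$ if $(V_n)$ is bounded in $H^s$ and converges to $V$ in $L^2$. It then converges in $H^\sigma$ for all $\sigma<s$, and hence in $C^1$. By Rellich's theorem, $\mathcal D(s,M,K)$ is sequentially compact for this convergence.

\th{Lemma 2.1} ([KP88], [Tay11, Chapter 13]) For $s\ge1$,
\begin{align*}
\|gh\|_s&\lesssim\|g\|_{L^\infty}\|h\|_s+\|g\|_s\|h\|_{L^\infty},\\
\|[\Lambda^s,g]h\|_0&\lesssim\|\nabla g\|_{L^\infty}\|h\|_{s-1}+\|g\|_s\|h\|_{L^\infty}.
\end{align*}
If $V$ takes values in a compact set near which a function $A$ is smooth, then $\|A(V)\|_s\le C(1+\|V\|_s)$, where $C$ depends on $s$, $A$ and this set.

\vspace{3mm}
In the next two lemmas we consider a system
$$\partial_tV+\sum_j\mathcal A_j(t,x,V)\partial_jV=b(t,x,V)$$
on $\T^d$. Its coefficients are smooth for $V$ in an open set $\mathcal V$, and it has a smooth positive definite symmetrizer.

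\th{Lemma 2.2} ([Kat75], [Maj84, Chapter 2], [Tay11, Chapter 16]) Let $s>d/2+1$ and let $V_0\in H^s$ take values in $\mathcal V$. There is a unique maximal solution
$$V\in C([0,T^*);H^s)\cap C^1([0,T^*);H^{s-1})$$
with $V(0)=V_0$. If $T^*<\infty$, then $\|V(t)\|_{C^1}$ is unbounded on $[0,T^*)$, or the values of $V$ do not remain in any compact subset of $\mathcal V$. In particular $T^*$ does not depend on $s$.

\vspace{3mm}
We also need finite speed of propagation (cf. [Sid85]). It follows from the local energy estimate for $V-\bar V$, with the principal coefficients evaluated at $\bar V$.

\th{Lemma 2.3} Let $\bar V$ be a $C^1$ solution on $[0,T]$. There is $c_0>0$ with the following property. Any $C^1$ solution which initially agrees with $\bar V$ outside a ball of radius $r$ agrees with $\bar V(t)$ outside the concentric ball of radius $r+c_0t$, as long as it exists and $t\le T$.

\section{Proof of the main result}

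\subsection{Estimates for the rescaled equation}

Let $w=w(r,x)$ be a smooth vector field and $\lambda\in[0,1]$. For $V=(y,B,v)$ we consider
\begin{equation}
\partial_rV+w\cdot\nabla V=G_wV+\lambda F(V),\qquad G_wV=\big(0,(\nabla w)B,-(\nabla w)v\big).
\end{equation}
For $w=0$ and $\lambda=1$ this is the unforced system (1.2). Small values of $\lambda$ will describe a short and strong shear. The system (3.1) is symmetrized by $A_0(q)$, so Lemma 2.2 applies. Put
$$\mathcal N_s(V)^2=1+\int_{\T^d}A_0(q)\Lambda^sV\cdot\Lambda^sV\,dx.$$
When $q$ stays in a compact set, $\mathcal N_s(V)$ is comparable to $1+\|V\|_s$.

\th{Lemma 3.1} Let $s>d/2+1$ and let $V\in C([0,T];H^s)$ solve (3.1). Suppose that $y$ takes values in a compact set $K\subset\mathcal O$ and that $\|V(r)\|_{C^1}+\|w(r)\|_{s+1}\le C_0$ on $[0,T]$. Then
$$\mathcal N_s(V(r))\le e^{Cr}\mathcal N_s(V(0)),\qquad C=C(s,K,C_0).$$

\proof Put $\mathcal A_j=w^jI+\lambda A_j(V)$ and $W=\Lambda^sV$. Then
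$$\partial_rW+\sum_j\mathcal A_j\partial_jW=\Lambda^s(G_wV)-\sum_j[\Lambda^s,\mathcal A_j]\partial_jV.$$
By Lemma 2.1 the right hand side is bounded in $L^2$ by $C(1+\|V\|_s)$. The matrices $A_0\mathcal A_j$ are symmetric. Their spatial derivatives are bounded by assumption, and $\partial_rA_0(q)$ is bounded by (3.1). We multiply by $A_0W$ and integrate by parts, which is justified by a Friedrichs mollifier. This gives $\frac{d}{dr}\mathcal N_s^2\le C\mathcal N_s^2$. \qed

\th{Lemma 3.2} Let $s>d/2+1$ and let $V\in C([0,T];H^s)$ solve (3.1). Let $V_n$ be the maximal solution with coefficients $w_n,\lambda_n$, where $w_n\to w$ in $C^\infty([0,T]\times\T^d)$, $\lambda_n\to\lambda$ and $V_n(0)\rightsquigarrow V(0)$. Then $V_n$ exists on $[0,T]$ for large $n$, and $V_n(T)\rightsquigarrow V(T)$.

\proof Choose $\delta>0$ such that the closed $\delta$-neighborhood of the range of $y$ lies in $\mathcal O$. For large $n$, let $T_n\in(0,T]$ be the supremum of the times up to which $V_n$ exists and $\|V_n-V\|_{C^1}\le\delta$. By Lemma 3.1, $V_n$ is bounded in $H^s$ on $[0,T_n)$, uniformly in $n$. On this interval $W=V_n-V$ satisfies, pointwise,
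$$\Big|\partial_rW+\sum_j\big(w_n^jI+\lambda_nA_j(V_n)\big)\partial_jW\Big|\lesssim|W|+\|w_n-w\|_{C^1}+|\lambda_n-\lambda|.$$
The $L^2$ estimate with weight $A_0(q_n)$ and Gronwall's lemma give $\sup_{r<T_n}\|W(r)\|_0\to0$. By interpolation the same holds in $C^1$. Lemma 2.2 now shows that $T_n=T$ and that $V_n$ exists on $[0,T]$ for large $n$. \qed

\subsection{Construction of solutions with reflected velocity}

\textbf{Exact reflections}: Let $\mathcal R$ be the group of diagonal $d\times d$ matrices with entries $\pm1$ and determinant $1$. It has $m=2^{d-1}$ elements. Since $d\ge2$, each diagonal entry takes both signs equally often, so
\begin{equation}
\sum_{Q\in\mathcal R}Q=0.
\end{equation}
We let $\mathcal R$ act on states by $Q(q,u)=(q,Qu)$. This action preserves the $C^1$ norm. By (1.3) it also preserves $\mathcal N_s$. Denote by $\Phi_t$ the local flow of (1.2) with $f=0$.

\th{Lemma 3.3} Let $s>\sigma>d/2+1$, $\mathcal D=\mathcal D(s,M,K)$ and $\eta>0$. There exist $N\in\mathbb N$ and $R_1,\dots,R_N\in\mathcal R$ such that, with $h=1/N$, the composition $R_N\Phi_h\cdots R_1\Phi_h$ is defined on $\mathcal D$ and
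$$\sup_{U_0\in\mathcal D}\|R_N\Phi_h\cdots R_1\Phi_hU_0-U_0\|_\sigma\le\eta.$$

\proof Enumerate $\mathcal R$ as $Q_1=I,Q_2,\dots,Q_m$ and extend this sequence periodically. Take $N=mn$, with $n$ to be chosen, and $R_i=Q_{i+1}Q_i$.

Let $U$ start from $U_0\in\mathcal D$, follow the unforced system, and be multiplied by $R_i$ at time $ih$. Put $V=Q_iU$ on $[(i-1)h,ih)$. Since $Q_{i+1}R_i=Q_i$, the function $V$ is continuous in time. On the $i$-th interval it solves $\partial_tV=F_{Q_i}(V)$, where $F_Q(V)=QF(QV)$. Explicitly, for $V=(y,B,v)$,
$$F_Q(V)=-\begin{pmatrix}Qv\cdot\nabla y+c(y)\dv(Qv)\\ Qv\cdot\nabla B-B\cdot\nabla(Qv)+B\dv(Qv)\\ Qv\cdot\nabla v+Q\sum_jD_j(q)\partial_jq\end{pmatrix}.$$
This expression is linear in $Q$. Hence (3.2) gives
\begin{equation}
\sum_{i=1}^mF_{Q_i}(V)=0\quad\text{for every state }V.
\end{equation}

Choose $\delta>0$ such that the closed $\delta$-neighborhood of $K$ lies in $\mathcal O$. Let $T_n\le1$ be the supremum of the times up to which $V$ exists and $\|V-U_0\|_{C^1}\le\delta$. The constants below do not depend on $n$ or $U_0$.

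The reflections preserve $\mathcal N_s$. Applying Lemma 3.1 on each interval, we therefore get $\mathcal N_s(V(t))\le e^{Ct}\mathcal N_s(U_0)$, so $\|V(t)\|_s\le C$ on $[0,T_n)$. By Lemma 2.1, $\|\partial_tV\|_{s-1}\le C$. Since $s-1\ge1$, it follows that
$$\|F_Q(V(t))-F_Q(V(t'))\|_0\le C\|V(t)-V(t')\|_1\le C|t-t'|.$$
Consider a full cycle $[j/n,(j+1)/n]\subset[0,T_n)$. Replacing $V(t)$ by $V(j/n)$ in the equation and using (3.3), we obtain
$$\|V((j+1)/n)-V(j/n)\|_0\le Cn^{-2}.$$
There are at most $n$ full cycles, and an incomplete cycle contributes at most $C/n$. Thus $\|V(t)-U_0\|_0\le C/n$, and by interpolation
$$\sup_{t<T_n}\|V(t)-U_0\|_\sigma\le Cn^{-(1-\sigma/s)}.$$
For large $n$ this bound is at most $\eta$ and implies $\|V-U_0\|_{C^1}\le\delta/2$. By Lemma 2.2, $V$ then exists on $[0,1]$. Finally $Q_{N+1}=I$, so the composition in the statement maps $U_0$ to $V(1)$. \qed

\vspace{3mm}
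\noindent\textbf{Products of shears}: Let $\mathcal G$ be the group of maps
$$g(x,v)=(\varphi(x),H(x)v),\qquad(x,v)\in\T^d\times\R^d,$$
where $\varphi$ is a smooth diffeomorphism of $\T^d$ and $H:\T^d\to GL_d(\R)$ is smooth. We give $\mathcal G$ the metrizable topology of $C^\infty$ convergence of $(\varphi,H)$, for which composition is continuous. The group acts on states $V=(y,B,v)$ by
$$(gV)(\varphi(x))=\big(y(x),\nabla\varphi(x)B(x),H(x)v(x)\big).$$
We identify $R\in\mathcal R$ with $(x,v)\mapsto(x,Rv)$, which agrees with the action defined above. Composition with smooth diffeomorphisms and multiplication by smooth functions are bounded on $H^s$, with norms controlled by finitely many derivatives. Therefore
\begin{equation}
g_n\to g\ \text{ and }\ V_n\rightsquigarrow V\quad\text{imply}\quad g_nV_n\rightsquigarrow gV.
\end{equation}

For a smooth vector field $w$ and a smooth matrix field $A$ on $\T^d$, we denote by $X=(w,A)$ the vector field $(x,v)\mapsto(w(x),A(x)v)$. Its flow $e^{tX}$ lies in $\mathcal G$. Put $X_w=(w,-\nabla w)$. For $w,z\in\mathcal W$ and $\xi\in\R$ define the loop
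$$C_{w,z}(\xi)=e^{-\xi X_z}e^{-\xi X_w}e^{\xi X_z}e^{\xi X_w}.$$

A \emph{Gaussian word} is a random element
\begin{equation}
\Gamma(\xi)=C_{w_L,z_L}(\xi_L)\cdots C_{w_1,z_1}(\xi_1)
\end{equation}
of $\mathcal G$, where $L$ and $w_i,z_i\in\mathcal W$ are deterministic and $\xi_1,\dots,\xi_L$ are independent centered Gaussian variables. We call $g\in\mathcal G$ \emph{attainable} if for every neighborhood $\mathcal U$ of $g$ and every $\eta>0$ there is a Gaussian word such that
$$\mathbb P\big(\Gamma(\xi)\in\mathcal U,\ \max_i|\xi_i|\le\eta\big)\ge1-\eta.$$
The following statement is proved in Section 4.

\th{Proposition 3.4} Every $R\in\mathcal R$ is attainable.

\vspace{3mm}
We now associate a force with a word. Fix $\beta_1,\beta_2\in C_c^\infty((0,1);[0,1])$ as follows. The function $\beta_1$ rises from $0$ to $1$ inside $(0,\frac14)$, falls back to $0$ inside $(\frac12,\frac34)$, and is constant on the other two quarters. The function $\beta_2$ does the same inside $(\frac14,\frac12)$ and $(\frac34,1)$. For the word (3.5) set
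$$\Theta_\xi(r)=\sum_{i=1}^L\xi_i\big(\beta_1(Lr-i+1)w_i+\beta_2(Lr-i+1)z_i\big),\qquad w_\xi=\partial_r\Theta_\xi.$$
Then $\Theta_\xi\in C_c^\infty((0,1);\mathcal E)$ depends linearly on $\xi$, and
\begin{equation}
\sup_r\|\Theta_\xi(r)\|_{C^1}\le C_d\max_i|\xi_i|.
\end{equation}
For each $r$, the field $w_\xi(r)$ is a multiple of a single element of $\mathcal W$.

\th{Lemma 3.5} i) For $w=w_\xi$ and $\lambda=0$, every solution of (3.1) exists on $[0,1]$ and satisfies $V(1)=\Gamma(\xi)V(0)$.

ii) Let $\tau\in(0,1]$ and $f=\partial_t^2[\Theta_\xi((t-t_0)/\tau)]$. Then $U$ solves (1.2) on $[t_0,t_0+\tau]$ if and only if
$$V(r)=U(t_0+\tau r)-(0,\tau^{-1}w_\xi(r))$$
solves (3.1) on $[0,1]$ with $w=w_\xi$ and $\lambda=\tau$. Moreover $V(0)=U(t_0)$ and $V(1)=U(t_0+\tau)$.

\proof i) For $\lambda=0$, along the characteristics $\dot x=w$ we have $\dot y=0$, $\dot B=(\nabla w)B$ and $\dot v=-(\nabla w)v$. Hence on an interval where $w=\beta'(r)z$ with $z\in\mathcal W$, the solution operator is $e^{\theta X_z}$, where $\theta$ is the increment of $\beta$. The product of these operators is (3.5).

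ii) Write $w=w_\xi$ and $u=\tau^{-1}w+v$. Since $w\cdot\nabla w=0$,
$$\partial_tu+u\cdot\nabla u=\tau^{-2}\partial_rw+\tau^{-1}(\partial_rv+w\cdot\nabla v+v\cdot\nabla w)+v\cdot\nabla v.$$
The first term on the right equals $f$. Multiplying the third equation of (1.2) by $\tau$, we obtain the last component of (3.1). The other two components follow in the same way from $\dv w=0$. The final assertion holds because $w_\xi(0)=w_\xi(1)=0$. \qed

\subsection{Estimate for $U(1)-U_0$ and the proof of Theorem 1.3}

\th{Proposition 3.6} Let $s>\sigma>d/2+1$, $\mathcal D=\mathcal D(s,M,K)$ and $\eta\in(0,1)$. There exist a centered Gaussian process $\Theta$ with paths in $C_c^\infty((0,1);\mathcal E)$ and an event of probability at least $1-\eta$ on which the following holds. We have $\sup_t\|\Theta(t)\|_{C^1}\le\eta$, and for every $U_0\in\mathcal D$ the solution of (1.2) with $f=\partial_t^2\Theta$ exists on $[0,1]$ and satisfies
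\begin{equation}
\|U(1)-U_0\|_\sigma\le\eta.
\end{equation}

\proof Take $N$, $h$ and $\mathbf R=(R_1,\dots,R_N)$ from Lemma 3.3, applied with $\eta/3$. For $\mathbf g=(g_1,\dots,g_N)\in\mathcal G^N$ put
$$\Psi_{\mathbf g}=g_N\Phi_h\cdots g_1\Phi_h$$
wherever this composition is defined.

\emph{Step 1: approximate reflections.} We claim that there are open neighborhoods $\mathcal U_i$ of $R_i$ such that, for all $\mathbf g\in\prod_i\mathcal U_i$, the map $\Psi_{\mathbf g}$ is defined on $\mathcal D$ and
\begin{equation}
\sup_{U_0\in\mathcal D}\|\Psi_{\mathbf g}U_0-U_0\|_\sigma\le2\eta/3.
\end{equation}
Otherwise there are $\mathbf g^n\to\mathbf R$ and $U_0^n\in\mathcal D$ for which this fails. Passing to a subsequence, we may assume $U_0^n\rightsquigarrow U_0\in\mathcal D$. We apply Lemma 3.2 and (3.4) alternately, $N$ times each. This shows that $\Psi_{\mathbf g^n}U_0^n$ is defined for large $n$ and that $\Psi_{\mathbf g^n}U_0^n\rightsquigarrow\Psi_{\mathbf R}U_0$. Hence
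$$\|\Psi_{\mathbf g^n}U_0^n-U_0^n\|_\sigma\to\|\Psi_{\mathbf R}U_0-U_0\|_\sigma\le\eta/3,$$
a contradiction.

\emph{Step 2: choice of the words.} By Proposition 3.4 there are independent Gaussian words $\Gamma_1,\dots,\Gamma_N$ such that, with probability at least $1-\eta/2$, each $\Gamma_i$ lies in $\mathcal U_i$ and all coefficients are at most $\eta/C_d$ in absolute value. Let $\xi$ be the finite vector of all the coefficients. The words depend continuously on $\xi$. By inner regularity, the set of $\xi$ with these properties contains a compact set $\Xi$ with $\mathbb P(\xi\in\Xi)\ge1-\eta$.

Let $\Theta_{i,\xi}$ be the function associated with $\Gamma_i$. For $0<\tau<h$ define
$$\Theta^\tau(t)=\sum_{i=1}^N\Theta_{i,\xi}\Big(\frac{t-ih+\tau}{\tau}\Big).$$
The $i$-th term is supported in $(ih-\tau,ih)$. This is a centered Gaussian process, and by (3.6) it is bounded by $\eta$ in $C^1(\T^d)$ when $\xi\in\Xi$.

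\emph{Step 3: choice of $\tau$.} We claim that for all small $\tau$, all $\xi\in\Xi$ and all $U_0\in\mathcal D$, the solution with force $\partial_t^2\Theta^\tau$ exists on $[0,1]$ and satisfies (3.7). Otherwise this fails along sequences $\tau_n\to0$, $\xi^n\to\xi\in\Xi$ and $U_0^n\rightsquigarrow U_0\in\mathcal D$. Denote the corresponding solutions by $U^n$.

On $[(i-1)h,ih-\tau_n]$ the force vanishes. After a linear change of time, the equation there is (3.1) on $[0,h]$ with $w=0$ and $\lambda=1-\tau_n/h\to1$.

On $[ih-\tau_n,ih]$, Lemma 3.5 ii) turns the equation into (3.1) on $[0,1]$ with $w=\partial_r\Theta_{i,\xi^n}\to\partial_r\Theta_{i,\xi}$ and $\lambda=\tau_n\to0$. By Lemma 3.5 i), the solution operator of the limit equation is $\Gamma_i(\xi)$.

Put $\mathbf g=(\Gamma_i(\xi))_{i\le N}$. By Step 1, $\Psi_{\mathbf g}U_0$ is defined, so we can apply Lemma 3.2 on the $2N$ intervals in turn. We find that $U^n$ exists on $[0,1]$ for large $n$ and that $U^n(1)\rightsquigarrow\Psi_{\mathbf g}U_0$. By (3.8), $\limsup_n\|U^n(1)-U_0^n\|_\sigma\le2\eta/3$, a contradiction.

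The proposition follows with $\Theta=\Theta^\tau$ for a small $\tau$ and with the event $\{\xi\in\Xi\}$. \qed

\vspace{3mm}
\noindent\emph{Proof of Theorem 1.3} Fix $\sigma\in(d/2+1,s)$ and put $s_n=\sigma+2^{-n}(s-\sigma)$ for $n\ge0$. Choose $\delta>0$ such that the closed $\delta$-neighborhood $K'$ of $K$ lies in $\mathcal O$. Let $C_*\ge1$ satisfy $\|\cdot\|_{C^1}\le C_*\|\cdot\|_\sigma$, and set
$$\eta=\min(\varepsilon,\delta)/C_*,\qquad\eta_n=2^{-n-1}\eta.$$
For each $n$ we apply Proposition 3.6 with the exponents $s_n>s_{n+1}$, the set $\mathcal D(s_n,M+1,K')$ and the tolerance $\eta_n$. This gives processes $\Theta_n$, which we take to be independent, and events $\Omega_n$. Define $\Theta(t)=\Theta_n(t-n)$ on $[n,n+1]$. This is a smooth centered Gaussian process. The event $\bigcap_n\Omega_n$ has probability at least $1-\varepsilon$, and iii) holds on it.

On this event let $U_0\in\mathcal D(s,M,K)$. We show by induction that the solution exists in $C([0,n];H^{s_n})$ and satisfies
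\begin{equation}
\|U(n)-U_0\|_{s_n}\le\sum_{j<n}\eta_j\le\eta.
\end{equation}
This is trivial for $n=0$. If it holds for $n$, then $\|U(n)\|_{s_n}\le M+1$ and $\|U(n)-U_0\|_{C^1}\le\delta$. Thus $U(n)\in\mathcal D(s_n,M+1,K')$. By the choice of $\Theta_n$, the solution extends to time $n+1$ and $\|U(n+1)-U(n)\|_{s_{n+1}}\le\eta_n$. This proves (3.9) for $n+1$.

Consequently $U\in C([0,\infty);H^\sigma)$, and ii) follows from (3.9). By Lemma 2.2 the lifespan does not depend on the Sobolev exponent. So $U\in C([0,\infty);H^{s'})$ for every $s'\ge s$ such that $U_0\in H^{s'}$. Regularity in time follows from the equation. This proves i). \qed

\subsection{Proof of Proposition 1.5}

i) For $P=\rho^3/3$ the Riemann invariant $z=u+\rho$ solves $\partial_tz+z\partial_xz=f$. Its characteristics $x(t,b)$, lifted to $\R$, satisfy
$$\partial_t^2x=f(t,x),\qquad x(0,b)=b,\qquad\partial_tx(0,b)=z(0,b).$$
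As long as the solution is classical, $Y=\partial_bx$ is positive and has mean $1$ in $b$.

Put $T=1/\delta$ and suppose that all the data in the statement have classical solutions on $[0,T]$. Let $x$ and $Y$ correspond to the datum $(1,0)$. By Jensen's inequality, the mean of $Y(t,\cdot)^{-2}$ is at least $1$. Hence there is $b$ with
$$\int_0^TY(t,b)^{-2}dt\ge T.$$
For the datum $(1,-\delta\sin(x-b))$ the characteristic starting from $b$ is again $x(\cdot,b)$. Along it, the corresponding derivative $\tilde Y$ solves the same equation $\tilde Y''=\partial_xf\,\tilde Y$ as $Y$. Its initial values are $(1,-\delta)$ instead of $(1,0)$. Therefore
$$\tilde Y(t)=Y(t,b)\Big(1-\delta\int_0^tY(r,b)^{-2}dr\Big).$$
This vanishes at some $t\le T$, which is a contradiction.

ii) We adapt the argument of [Sid85]. Let $\bar U$ be the solution with datum $(\rho,S,u)=(1,0,0)$, which exists on some interval $[0,t_0]$. Take $\rho_0=1$, $S_0=0$ and $u_0=\kappa\chi(x)x$, where $\chi\ge0$ is smooth, nonzero and supported in $\{|x|\le1\}$. Suppose that the solution $U$ is global.

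By Lemma 2.3 there is $t_1\in(0,t_0]$, independent of $\kappa$, such that $U=\bar U$ outside $\{|x|\le3/2\}$ for $t\le t_1$. Let $D=\{|x|<2\}$. The mass $\int_D\rho\,dx$ is then the same for $U$ and $\bar U$, so it is bounded independently of $\kappa$. For $\mathcal I(t)=\int_D\rho u\cdot x\,dx$ we have
$$\mathcal I'=\int_D\big(\rho|u|^2+dP+\rho f\cdot x\big)dx+\text{boundary terms},$$
and the boundary terms depend only on $\bar U$. Since $P\ge0$ and $\mathcal I^2\le4\int_D\rho\int_D\rho|u|^2$, we get $\mathcal I'\ge c\,\mathcal I^2-C$ on $[0,t_1]$, with $c,C>0$ independent of $\kappa$. As $\mathcal I(0)$ is a positive multiple of $\kappa$, this is impossible for large $\kappa$. \qed

\section{Convergence of Gaussian words}

It remains to prove Proposition 3.4. For $X=(w,A)$ and $Z=(z,A')$, the bracket $[X,Z]=(DZ)X-(DX)Z$ is again a field of this form:
\begin{equation}
[X,Z]=\big(w\cdot\nabla z-z\cdot\nabla w,\ \ w\cdot\nabla A'-z\cdot\nabla A+A'A-AA'\big).
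\end{equation}
For $g=(\varphi,H)\in\mathcal G$, the notation $g=\mathrm{id}+hX+\mathsf r$ means that $\varphi=\mathrm{id}+hw+\mathsf r^1$ and $H=I+hA+\mathsf r^2$. We write $\|\mathsf r\|_{C^k}$ for the norm of $(\mathsf r^1,\mathsf r^2)$ on $\T^d$. By Taylor's formula, for $|\xi|\le1$ and in every $C^k$,
\begin{equation}
\begin{aligned}
e^{\xi X}e^{\xi Z}&=\mathrm{id}+\xi(X+Z)+O(\xi^2),\\
e^{-\xi Z}e^{-\xi X}e^{\xi Z}e^{\xi X}&=\mathrm{id}+\xi^2[X,Z]+O(|\xi|^3).
\end{aligned}
\end{equation}

\th{Lemma 4.1} Let $g_{n,i}=\mathrm{id}+h_{n,i}X+\mathsf r_{n,i}\in\mathcal G$ for $1\le i\le n$, with $h_{n,i}\ge0$. Suppose that, as $n\to\infty$,
$$\sum_ih_{n,i}\to t,\qquad\sum_i\big(h_{n,i}^2+\|\mathsf r_{n,i}\|_{C^k}\big)\to0\quad\text{for every }k.$$
Then $g_{n,n}\cdots g_{n,1}\to e^{tX}$ in $\mathcal G$.

\proof We drop the index $n$. Write $g_i=(\mathrm{id}+a_i,I+b_i)$ and $(\varphi_i,H_i)=g_i\cdots g_1$. Then
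$$\varphi_i=\varphi_{i-1}+a_i\circ\varphi_{i-1},\qquad H_i=H_{i-1}+(b_i\circ\varphi_{i-1})H_{i-1}.$$
The sums $\sum_i\|(a_i,b_i)\|_{C^k}$ are bounded in $n$. Differentiate the two recursions $k$ times. The derivatives of order $k$ of $\varphi_{i-1}$ and $H_{i-1}$ enter the increments linearly, and every term of the increments carries a factor bounded by $\|(a_i,b_i)\|_{C^k}$. By induction on $k$ and the discrete Gronwall lemma, $(\varphi_i-\mathrm{id},H_i)$ is bounded in every $C^k$, uniformly in $i$ and $n$.

Since $e^{hX}=\mathrm{id}+hX+O(h^2)$, Gronwall's lemma also bounds the uniform distance between $(\varphi_n,H_n)$ and $e^{(h_1+\dots+h_n)X}$ by $C\sum_i(h_i^2+\|\mathsf r_i\|_{C^0})$. Thus the products converge uniformly to $e^{tX}$. Convergence in every $C^k$ follows by interpolation. \qed

\subsection{Convergence for commutators}

Let $\mathfrak g$ be the set of fields $X=(w,A)$ such that $e^{tX}$ is attainable for every $t\in\R$.

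\th{Lemma 4.2} The set $\mathfrak g$ is a real Lie algebra, and $[X_w,X_z]\in\mathfrak g$ for all $w,z\in\mathcal W$.

\proof By definition, the attainable elements form a closed subset of $\mathcal G$. This subset is stable under products, because composition is continuous and the concatenation of two independent Gaussian words is a Gaussian word.

Clearly $\mathfrak g$ is stable under multiplication by scalars. Let $X,Z\in\mathfrak g$ and $t\ge0$. By (4.2) and Lemma 4.1,
$$\big(e^{tX/n}e^{tZ/n}\big)^n\to e^{t(X+Z)},\qquad\big(e^{-\zeta Z}e^{-\zeta X}e^{\zeta Z}e^{\zeta X}\big)^n\to e^{t[X,Z]},$$
where $\zeta=\sqrt{t/n}$. Both limits are therefore attainable. For negative times we replace $(X,Z)$ by $(-X,-Z)$ in the first formula and by $(Z,X)$ in the second. Hence $X+Z$ and $[X,Z]$ belong to $\mathfrak g$.

Now let $w,z\in\mathcal W$ and $t\ge0$. Take independent standard Gaussian variables $\gamma_i$ and put $\xi_{n,i}=\sqrt{t/n}\,\gamma_i$. By the strong law of large numbers, almost surely
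$$\sum_{i\le n}\xi_{n,i}^2\to t,\qquad\sum_{i\le n}|\xi_{n,i}|^3\to0,$$
and in particular $\max_{i\le n}|\xi_{n,i}|\to0$. By (4.2) and Lemma 4.1 with $h_{n,i}=\xi_{n,i}^2$,
$$C_{w,z}(\xi_{n,n})\cdots C_{w,z}(\xi_{n,1})\to e^{t[X_w,X_z]}\qquad\text{almost surely}.$$
So $e^{t[X_w,X_z]}$ is attainable. Exchanging $w$ and $z$ gives negative times. \qed

\subsection{Convergence to reflections}

\th{Lemma 4.3} Let $E_{ij}=e_ie_j^T$. For all $i\ne j$ the field $(0,E_{ij})$ belongs to $\mathfrak g$.

\proof By symmetry it suffices to work in the plane spanned by $e_1,e_2$, with $J=E_{21}-E_{12}$. We use the complexification $\mathfrak g_{\mathbb C}=\mathfrak g+\imath\mathfrak g$, whose real elements are exactly those of $\mathfrak g$.

For $k,l\in\Z e_1+\Z e_2$ put $k\wedge l=l\cdot Jk$ and $T_k=Jkk^T$. Since $T_kT_l=-(k\wedge l)Jkl^T$,
\begin{equation}
T_kT_l-T_lT_k=-(k\wedge l)J(kl^T+lk^T).
\end{equation}
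Define
$$Z(p,k)=\big(Jp\,e^{\imath p\cdot x},\,-\imath T_ke^{\imath p\cdot x}\big).$$
Then $Z(k,k)=X_w$ for $w=Jk\,e^{\imath k\cdot x}$. If $1\le|k|^2\le2$, the real and imaginary parts of this $w$ belong to $\mathcal W$.

We compute $[Z(k,k),Z(l,l)]$ from (4.1). Its first component is $\imath(k\wedge l)J(k+l)e^{\imath(k+l)\cdot x}$. Its second component is
$$\big((k\wedge l)(T_k+T_l)+T_kT_l-T_lT_k\big)e^{\imath(k+l)\cdot x}=(k\wedge l)T_{k-l}\,e^{\imath(k+l)\cdot x},$$
where we used (4.3). Thus
$$[Z(k,k),Z(l,l)]=\imath(k\wedge l)\,Z(k+l,k-l).$$
By Lemma 4.2 and bilinearity, $Z(k+l,k-l)\in\mathfrak g_{\mathbb C}$ whenever $1\le|k|^2,|l|^2\le2$ and $k\wedge l\neq0$. We take $l=(0,-1)$ together with $k=(1,1)$ and $k=(-1,1)$. This gives
$$Z(e_1,\mu),\ Z(-e_1,\nu)\in\mathfrak g_{\mathbb C},\qquad\mu=(1,2),\quad\nu=(-1,2).$$

These two fields depend only on $x_1$, and their first components are parallel to $e_2$. So all derivative terms in (4.1) vanish, and by (4.3)
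$$[Z(e_1,\mu),Z(-e_1,\nu)]=(0,T_\mu T_\nu-T_\nu T_\mu)=\big(0,\,8(4E_{12}+E_{21})\big).$$
Exchanging the two coordinates shows that $(0,4E_{21}+E_{12})\in\mathfrak g$ as well. These two matrices have the same span as $E_{12}$ and $E_{21}$, and the lemma follows. \qed

\vspace{3mm}
\noindent\emph{Proof of Proposition 3.4} A matrix $R\in\mathcal R$ has an even number of entries equal to $-1$. Group their positions into disjoint pairs $(i,j)$, and let $A$ be the sum of $\pi(E_{ji}-E_{ij})$ over these pairs. Then $R=e^A$. By Lemmas 4.2 and 4.3 we have $(0,A)\in\mathfrak g$. The flow of this field at time one is $(x,v)\mapsto(x,Rv)$, which is therefore attainable. \qed

\begin{thebibliography}{KWYY26}
\bibitem[AS05]{AS05} A. Agrachev, A. Sarychev, Navier-Stokes equations: controllability by means of low modes forcing, J. Math. Fluid Mech. 7 (2005), 108--152.
\bibitem[AS20]{AS20} A. Agrachev, A. Sarychev, Control in the spaces of ensembles of points, SIAM J. Control Optim. 58 (2020), 1579--1596.
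\bibitem[Agr26]{Agr26} A. Agresti, On the absence of blow-up in the 3D Navier-Stokes equations with transport noise, arXiv:2607.15140.
\bibitem[BMX23]{BMX23} M. Bagnara, M. Maurelli, F. Xu, No blow-up by nonlinear It\^o noise for the Euler equations, arXiv:2305.09852.
\bibitem[BP24]{BP24} K. Beauchard, E. Pozzoli, Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms, arXiv:2410.02383.
\bibitem[BV19]{BV19} F. Berthelin, J. Vovelle, Stochastic isentropic Euler equations, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019), 181--254.
\bibitem[BFH20]{BFH20} D. Breit, E. Feireisl, M. Hofmanov\'a, On solvability and ill-posedness of the compressible Euler system subject to stochastic forces, Anal. PDE 13 (2020), 371--402.
\bibitem[BM19]{BM19} D. Breit, P. R. Mensah, Stochastic compressible Euler equations and inviscid limits, Nonlinear Anal. 184 (2019), 218--238.
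\bibitem[BSV23]{BSV23} T. Buckmaster, S. Shkoller, V. Vicol, Shock formation and vorticity creation for 3d Euler, Comm. Pure Appl. Math. 76 (2023), 1965--2072.
\bibitem[CT08]{CT08} B. Cheng, E. Tadmor, Long-time existence of smooth solutions for the rapidly rotating shallow-water and Euler equations, SIAM J. Math. Anal. 39 (2008), 1668--1685.
\bibitem[Chr07]{Chr07} D. Christodoulou, The Formation of Shocks in 3-Dimensional Fluids, European Mathematical Society, 2007.
\bibitem[Fla11]{Fla11} F. Flandoli, Random Perturbation of PDEs and Fluid Dynamic Models, Lecture Notes in Math. 2015, Springer, 2011.
\bibitem[FL21]{FL21} F. Flandoli, D. Luo, High mode transport noise improves vorticity blow-up control in 3D Navier-Stokes equations, Probab. Theory Related Fields 180 (2021), 309--363.
\bibitem[GV14]{GV14} N. Glatt-Holtz, V. Vicol, Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise, Ann. Probab. 42 (2014), 80--145.
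\bibitem[Gra98]{Gra98} M. Grassin, Global smooth solutions to Euler equations for a perfect gas, Indiana Univ. Math. J. 47 (1998), 1397--1432.
\bibitem[Hah50]{Hah50} E. L. Hahn, Spin echoes, Phys. Rev. 80 (1950), 580--594.
\bibitem[Kat75]{Kat75} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, Arch. Rational Mech. Anal. 58 (1975), 181--205.
\bibitem[KP88]{KP88} T. Kato, G. Ponce, Commutator estimates and the Euler and Navier-Stokes equations, Comm. Pure Appl. Math. 41 (1988), 891--907.
\bibitem[KPS25]{KPS25} B. Kazandjian, E. Pozzoli, M. Sigalotti, Orbits and attainable Hamiltonian diffeomorphisms of mechanical Liouville equations, arXiv:2509.24960.
\bibitem[Kim11]{Kim11} J. U. Kim, On the stochastic quasi-linear symmetric hyperbolic system, J. Differential Equations 250 (2011), 1650--1684.
\bibitem[KWYY26]{KWYY26} S. Klainerman, Q. Wang, S. Yang, P. Yu, Inevitable shock formation for 3-D compressible Euler flows, arXiv:2608.09843.
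\bibitem[Lax64]{Lax64} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, J. Math. Phys. 5 (1964), 611--613.
\bibitem[LS24]{LS24} J. Luk, J. Speck, The stability of simple plane-symmetric shock formation for three-dimensional compressible Euler flow with vorticity and entropy, Anal. PDE 17 (2024), 831--941.
\bibitem[Maj84]{Maj84} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
\bibitem[Ner11]{Ner11} H. Nersisyan, Controllability of the 3D compressible Euler system, Comm. Partial Differential Equations 36 (2011), 1544--1564.
\bibitem[Sid85]{Sid85} T. C. Sideris, Formation of singularities in three-dimensional compressible fluids, Comm. Math. Phys. 101 (1985), 475--485.
\bibitem[STW03]{STW03} T. C. Sideris, B. Thomases, D. Wang, Long time behavior of solutions to the 3D compressible Euler equations with damping, Comm. Partial Differential Equations 28 (2003), 795--816.
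\bibitem[Tay11]{Tay11} M. E. Taylor, Partial Differential Equations III: Nonlinear Equations, 2nd ed., Springer, 2011.
\bibitem[VKL99]{VKL99} L. Viola, E. Knill, S. Lloyd, Dynamical decoupling of open quantum systems, Phys. Rev. Lett. 82 (1999), 2417--2421.
\end{thebibliography}

\end{document}
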